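\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\iy}{\infty}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Dep}{\operatorname{Dep}}
\newcommand{\gmax}{\gamma_{\max}}
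\newcommand{\mmin}{\mu_{\min}}
\newcommand{\step}[1]{\medskip\noindent Step #1.}

\begin{document}

\title[Product form at the large deviation scale]{Product form at the large deviation scale for rings of multi-level queues with general service times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a closed ring of $n$ first-come first-served queues with symmetric routing. Service requirements have general light-tailed distributions, service speeds are nondecreasing step functions of the queue length, and different arcs of the ring may carry different types of stations. The stationary law of such a network is not known. We prove that its large deviations are nevertheless those of a product-form network. As $n\to\iy$, the queue length profile obeys a large deviation principle whose rate function is the integral of a local free energy, and the derivative of this free energy is the logarithm of the throughput of a homogeneous ring of the local type. In heavy traffic the rate function of a homogeneous ring is explicit and involves only two moments. The proof uses the Daley--Miyazawa decomposition, an exact identity for the queue left behind by a departing customer, and a comparison argument. It uses no information about invariant measures.
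\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to describe the steady state of a large network of queues that have level-dependent speeds and general service times. The second is to show that the martingale method used by Atar and Miyazawa \cite{AM} for one such queue can reach a problem in which both the number of stations and the time horizon tend to infinity.

With exponential service times, a closed network has a product-form stationary law \cite{GN}. One consequence is a decomposition principle, known as Norton's theorem \cite{CHW}: a subnetwork affects the distribution of customers only through its throughput as a function of its population. For first-come first-served stations with other service distributions, the product form is lost. The decomposition principle is still widely used for such networks as an approximation \cite{CHW,Marie}. It is natural to ask whether there is a regime in which it is correct.

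We show that there is one, without assuming heavy traffic or weak interaction. Consider a ring of $n$ stations in which each customer, after service, moves to a neighbor chosen by a fair coin. Let $\Phi_i(r)$ be the throughput per station of a long ring of stations of type $i$, with $r$ customers per station. Now form a ring from several arcs, with type $i(u)$ at the macroscopic position $u$. Our main result states that in steady state
\begin{equation}\label{eq:informal}
\PP(\text{the queue length profile is near }\rho)\approx
\exp\Big\{-n\Big(\int\!\!\int_0^{\rho(u)}\log\Phi_{i(u)}(r)\,dr\,du-\text{const}\Big)\Big\}.
\end{equation}
For exponential service times, this follows from the product form and Cram\'er's theorem. In general the functions $\Phi_i$ are not explicit. Still, the exponent contains no interaction between different positions, and mean throughputs determine it completely.

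The reason is that on a long ring the cheapest way to produce an atypical profile is to bias the coins slightly for a time of order $n^2$. Meanwhile the servers behave typically, and affect the profile only through $\Phi_i$. The main work is to prove this last statement. The usual route to such local equilibrium estimates goes through an explicit invariant measure and its Dirichlet form, and neither is available here. We use three other tools. The first is an identity that compares the queue left behind by a departing customer with its spatial averages at any scale. The second is the Daley--Miyazawa decomposition \cite{DM}, which controls the stations that hold very long queues. The third is a comparison between two networks whose initial states are ordered only on average.

\subsection{Related work}

{\it On multi-level queues and networks.}
The diffusion limit of a single multi-level queue was obtained in \cite{AM}. That paper raises the extension to networks and suggests that the decomposition of \cite{DM} should have much wider use. The stationary law of a single state-dependent queue in heavy traffic is treated in \cite{KMS}. Process limits for state-dependent networks of fixed size are proved in \cite{Miy}, and for large Markovian networks with mean-field routing in \cite{Atar}. Our balance identities in \S\ref{sec:DM} are in the spirit of the basic adjoint relationship of \cite{BDM}.

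{\it On product form beyond exponential service times.}
Exact product forms persist for symmetric disciplines such as processor sharing \cite{Kelly}. For first-come first-served stations, asymptotic product forms are known under mean-field routing \cite{RS} and under widely separated loads \cite{DGX}. The Brownian model of a closed network has a product form under a skew symmetry condition \cite{HWC}. For a long homogeneous ring this condition requires the service time to have coefficient of variation one. For generalized Jackson networks of fixed size, stationary large deviations are described by a variational problem over paths \cite{Puh}. We know of no published result of the form \eqref{eq:informal} for first-come first-served networks with general service times.

{\it On large deviations for particle systems.}
With exponential service times our model is a zero-range process. Its dynamical large deviations were studied in \cite{BKL,FG}, following \cite{KOV}. We pass from dynamical to stationary large deviations by the Freidlin--Wentzell strategy, as in \cite{BG}. Formula \eqref{eq:informal} is what macroscopic fluctuation theory \cite{MFT} predicts once local equilibrium is granted. Similar predictions have been made in the physics literature for mass transport models and sandpiles \cite{DKP,CDP}. The use of quadratic functionals and virial identities in hydrodynamic limits appears in \cite{Uch}. Pathwise monotonicity of networks is classical \cite{SY,BF}. The idea of ordering two configurations by first moving excess particles is taken from the study of activated random walks \cite{RSZ}.

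\subsection{Paper organization and notation}

The model and the results are in \S\ref{sec:model}. The martingale identities are collected in \S\ref{sec:DM}, and the theorems are proved in \S\ref{sec:proof}. The appendix proves the comparison lemma.

Write $\T=\R/\Z$ and $\Z_n=\Z/n\Z$. Finite measures on $\T$ carry the weak topology, and $\br{\rho,\psi}=\int\psi\,d\rho$. The Lebesgue decomposition of $\rho$ is $\rho_{ac}(u)du+\rho_{\rm sing}$. On functions of $u\in\T$, a prime is the distributional derivative in $u$, and $\|\cdot\|_p$ is the $L^p(\T)$ norm. On $\Z$ and $\Z_n$, let
\[
\cL h(x)=\tfrac12(h(x+1)+h(x-1))-h(x).
\]
The constant $C$ does not depend on $n$ and may change from line to line. A sequence of events $A_n$ is {\it negligible} if $n^{-1}\log\PP(A_n)\to-\iy$.

\section{Model and main results}\label{sec:model}

\subsection{Sequence of queueing networks}

Partition $\T$ into half-open arcs $\bS_1,\dots,\bS_K$ of positive length. A station of type $i$ is specified by a service law and a speed function. The service law is a distribution on $(0,\iy)$ with mean one, variance $\sigma_i^2\ge0$, and a finite exponential moment. The speed function satisfies
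\[
0=\mu_i(0)<\mu_i(1)\le\mu_i(2)\le\cdots,\qquad \mu_i(k)=\gamma_i\quad\text{for }k\ge k_0 .
\]
The case $k_0=1$ is the ordinary single server. Put $\mmin=\min_i\mu_i(1)$ and $\gmax=\max_i\gamma_i$. Let $\gamma_*(u)$ be the smallest $\gamma_i$ among the arcs whose closure contains $u$.

The $n$-th network has stations $x\in\Z_n$ and $m_n$ customers. Station $x$ has type $i$ if $x/n\in\bS_i$. The primitives are independent random variables $Z_x(j)$ and $\xi_x(j)$, $j\ge1$. Here $Z_x(j)$ has the service law of station $x$, and $\xi_x(j)=\pm1$ with equal probabilities. Customers are served in order of arrival. The $j$-th customer to leave $x$ requires $Z_x(j)$ units of work and then joins station $x+\xi_x(j)$. At a station that is busy at time $0$, $Z_x(1)$ is replaced by the initial residual requirement. Simultaneous departures are processed one at a time in a fixed order.

Let $X_x(t)$ be the number of customers at $x$, and $D_x(t)$ the number of departures from $x$ in $(0,t]$. A station of type $i$ works at speed $\mu_i(X_x(t))$, which we abbreviate to $\mu_x(t)$. Let $R_x(t)$ be the residual requirement of the customer in service, with the convention
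\[
R_x(t)=1\quad\text{if }X_x(t)=0 .
\]
Then $(X,R)$ is a Markov process, and we denote its filtration by $\{\cF_t\}$. The initial state is independent of the primitives. We assume that, for some $\theta>0$,
\begin{equation}\label{eq:ass}
m_n/n\to\bar r\in(0,\iy),\qquad \sup_{n,x}\E e^{\theta R_x(0)}<\iy .
\end{equation}
We take $\theta$ small enough that all service laws have a finite exponential moment of order $\theta$. Stationary initial states automatically satisfy the second condition in \eqref{eq:ass}; see Lemma \ref{lem:bounds}. The object of study is the profile
\[
\rho^n(t)=\frac1n\sum_{x\in\Z_n}X_x(t)\,\delta_{x/n}.
\]

\subsection{Throughput curves and main theorem}

Consider first a homogeneous ring, that is, one with a single type. By a {\it throughput} $\vartheta_n$ we mean any limit point of $(nt)^{-1}\sum_x\E D_x(t)$ as $t\to\iy$.

\begin{theorem}\label{th1}
For each type $i$ there is a nondecreasing function $\Phi_i:(0,\iy)\to(0,\gamma_i)$ with the following property. For homogeneous rings of type $i$ with $m_n/n\to r>0$, all limit points of $\vartheta_n$ lie in $[\Phi_i(r-),\Phi_i(r+)]$. Moreover, $\Phi_i(r)\ge C^{-1}(r^2\wedge1)$, and
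\begin{equation}\label{eq:HT}
\lim_{r\to\iy}r\Big(1-\frac{\Phi_i(r)}{\gamma_i}\Big)=\frac{1+\sigma_i^2}{2}.
\end{equation}
\end{theorem}

Let $\cM$ be the set of measures on $\T$ of total mass $\bar r$. Define
\begin{equation}\label{eq:F}
f_i(r)=\int_0^r\log\Phi_i(s)\,ds,\qquad
F(\rho)=\sum_{i=1}^K\int_{\bS_i}f_i(\rho_{ac}(u))\,du+\int_\T\log\gamma_*\,d\rho_{\rm sing}.
\end{equation}
Let $I=F-\min_\cM F$ on $\cM$, and $I=\iy$ off $\cM$. The function $I$ is convex and has compact level sets. We can now state the main result.

\begin{theorem}\label{th2}
Assume \eqref{eq:ass} and let $t_n/n^2\to\iy$. For every closed set $A$ and every open set $O$ of finite measures on $\T$,
\begin{align*}
\limsup_{n\to\iy}\frac1n\log\PP(\rho^n(t_n)\in A)&\le-\inf_AI,\\
\liminf_{n\to\iy}\frac1n\log\PP(\rho^n(t_n)\in O)&\ge-\inf_OI .
\end{align*}
In particular, these bounds hold for the profile under any sequence of stationary laws.
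\end{theorem}

The zero set of $I$ is identified in \S\ref{sec:prelim}. It consists of the densities for which one throughput value lies on the completed graph of $\Phi_i$ above $\rho(u)$, for every $i$ and almost every $u\in\bS_i$. Thus replacing each arc by a flow-equivalent server gives the correct law of large numbers. Theorem \ref{th2} says that the same curves also give the probabilities of all other profiles.

\begin{corollary}\label{cor}
Let $K=1$, and write $I_{\bar r}$ for $I$. For every continuous probability density $w>0$ on $\T$,
\[
\lim_{\bar r\to\iy}I_{\bar r}(\bar rw)=\frac{1+\sigma_1^2}{2}\int_\T\log\frac1{w(u)}\,du .
\]
\end{corollary}

\begin{proof}
By Jensen's inequality $\min_\cM F=f_1(\bar r)$. Since $\int w=1$, it follows that $I_{\bar r}(\bar rw)=\int_\T\int_{\bar r}^{\bar rw(u)}\log(\Phi_1(r)/\gamma_1)\,dr\,du$. Now apply \eqref{eq:HT}.
\end{proof}

This limit is the rate function for independent gamma variables of shape $(1+\sigma_1^2)/2$, conditioned on their sum. So in heavy traffic, more variable service times make a macroscopic imbalance {\it less} likely.

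\begin{remark}[About the assumptions]
Lattice and deterministic service times are allowed, and no irreducibility is needed. Monotonicity of the speeds is essential only in Lemma \ref{lem:comp}. The exponential moment makes it too costly, on the scale $e^{-n}$, for one service to block the ring for a time of order $n^2$. We do not know whether $\Phi_i$ is always continuous and strictly increasing, and the proof allows both jumps and flat pieces.
\end{remark}

\begin{remark}[About extensions]
The proof uses both the symmetry of the routing and the one-dimensional geometry. We make no claim about other graphs or about biased routing. Theorem \ref{th2} suggests Gaussian fluctuations with variance density $\Phi_i/\Phi_i'$, but does not imply them.
\end{remark}

\section{Daley--Miyazawa decompositions and balance identities}\label{sec:DM}

The following notation is used throughout. The symbol $\sum_{(s,t]}$ denotes a sum over all departures in the time interval $(s,t]$. Inside such a sum, $x$ is the station of departure, $\xi$ is the routing sign and $y=x+\xi$. The vector $X'$ is the vector of queue lengths after the customer has left $x$ and before it has joined $y$. Residuals of stations other than $x$ are evaluated at the same moment.

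With our convention for empty stations, the Daley--Miyazawa decomposition reads
\begin{equation}\label{eq:DM}
D_x(t)=\int_0^t\mu_x(s)\,ds+R_x(t)-R_x(0)+M_x(t).
\end{equation}
Here $M_x(t)$ is the sum of $1-Z$ over the services started at $x$ in $(0,t]$, where $Z$ is the requirement of the service. Each requirement is independent of everything that happened before its service starts, so $M_x$ is a martingale.

\begin{lemma}\label{lem:bounds}
The following bounds hold uniformly in $n$, $x$ and the initial state.

(a) Given $\cF_s$, all moments of $D_x(s+1)-D_x(s)$ are bounded by constants. For $\delta>0$ there is $c_\delta>0$ such that, for $t\ge1$,
\begin{gather*}
\PP\big(D_x(s+t)-D_x(s)>(\gmax+\delta)t\,\big|\,\cF_s\big)\le c_\delta^{-1}e^{-c_\delta t},\\
\PP\Big(\sum_x(D_x(s+t)-D_x(s))>Cnt\,\Big|\,\cF_s\Big)\le e^{-nt}.
\end{gather*}

(b) For $z\ge1$, $\PP(\sup_{[t,t+1]}R_x>z)\le Ce^{-\theta z}+\PP(R_x(0)>z+\mmin t)$.
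\end{lemma}

\begin{proof}
The increment $D_x(s+t)-D_x(s)$ is at most one plus the number of renewals in $[0,\gmax t]$ generated by the requirements not yet started at time $s$. These renewal processes are independent of each other and of $\cF_s$. Their counts on a unit interval have all exponential moments. Part (a) follows from Chernoff bounds.

For (b), suppose the residual exceeds $z$ during $[t,t+1]$ and does not belong to the initial service. Then for some integer $j\le t+1$, a service with requirement above $z+\mmin(t-j-1)^+$ started in $(j,j+1]$. The expected number of starts in a unit interval is bounded. Summing the exponential tails over $j$ gives the claim.
\end{proof}

For a stationary network, letting $t\to\iy$ in (b) gives $\PP(R_x(0)>z)\le Ce^{-\theta z}$. So \eqref{eq:ass} holds with a smaller $\theta$.

Write $\doteq$ for equality of expectations, and $[Y]_s^t=Y(t)-Y(s)$. Let $\sigma_x^2$ be the service variance at station $x$.

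\begin{lemma}\label{lem:balance}
Let $n\ge3$ and $q:\Z_+\to\R$ with $q(0)=0$. Then
\begin{align}
\Big[\sum_xq(X_x)R_x\Big]_s^t&\doteq\sum_{(s,t]}\big\{q(X'_x)+R_y(q(X'_y+1)-q(X'_y))\big\}-\int_s^t\sum_xq(X_x)\mu_x,\label{eq:b1}\\
\Big[\sum_xR_xR_{x+1}\Big]_s^t&\doteq\sum_{(s,t]}(R_{x-1}+R_{x+1})-\int_s^t\sum_x\mu_x(R_{x-1}+R_{x+1}),\label{eq:b2}\\
\Big[\sum_x(R_x^2+\sigma_x^21_{\{X_x=0\}})\Big]_s^t&\doteq\sum_{(s,t]}(1+\sigma_x^2)-2\int_s^t\sum_x\mu_xR_x .\label{eq:b3}
\end{align}
\end{lemma}

\begin{proof}
Between departures $R_x$ decreases at rate $\mu_x$, which gives the integrals. Split each departure into two stages. First the customer leaves $x$, and $R_x$ jumps from $0$ to a new requirement, or to $1$ if the station empties. In both cases the new $R_x$ has conditional mean $1$, and the new $R_x^2+\sigma_x^21_{\{X_x=0\}}$ has conditional mean $1+\sigma_x^2$. Then the customer joins $y$. In conditional mean, this changes neither $R_y$ nor $R_y^2+\sigma_y^21_{\{X_y=0\}}$. Adding the conditional means of the jumps gives the sums. Integrability follows from Lemma \ref{lem:bounds}.
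\end{proof}

The next lemma involves only the routing. For an even function $\Lambda$ on $\Z_n$, let $\cE_\Lambda(X)$ be the sum of $\Lambda(z-z')$ over unordered pairs of distinct customers, located at $z$ and $z'$. Let $\nabla\Lambda(z)=\frac12(\Lambda(z+1)-\Lambda(z-1))$.

\begin{lemma}\label{lem:pair}
Let $p$ be an even probability vector on $\Z_n$, and suppose $\cL\Lambda=p-1_{\{0\}}$. At a departure from $x$ with sign $\xi$, the increment of $\cE_\Lambda(X)$ is
\begin{equation}\label{eq:pair}
(p*X')(x)-X'_x+\xi\,(\nabla\Lambda*X')(x).
\end{equation}
Further, if each departure carries a weight $\zeta$ that is determined before its sign is drawn, then
\begin{equation}\label{eq:exp}
\PP\Big(\sup_{t\ge s}\sum_{(s,t]}(\xi\zeta-\zeta^2/2)\ge z\Big)\le e^{-z},\qquad z\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
The increment is $\sum_zX'_z(\Lambda(x+\xi-z)-\Lambda(x-z))$, and $\Lambda(\cdot+\xi)-\Lambda=\cL\Lambda+\xi\nabla\Lambda$. This is \eqref{eq:pair}. Since $\cosh\zeta\le e^{\zeta^2/2}$, the exponential of the sum in \eqref{eq:exp} is a supermartingale.
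\end{proof}

If $p$ is supported in $[-\ell,\ell]$ with $\ell<n/4$, we always take
\begin{equation}\label{eq:Lambda}
\Lambda(z)=\sum_wp(w)(|z-w|-|z|),\qquad |z|\le n/2 .
\end{equation}
Then $\cL\Lambda=p-1_{\{0\}}$, $0\le\Lambda\le\ell$, $|\nabla\Lambda|\le1$, and $\Lambda(z)=0$ for $|z|\ge\ell$. One can also take $p$ uniform on $\Z_n$, since $\cL\Lambda=p-1_{\{0\}}$ has an even solution. For fixed $n$ this gives
\begin{equation}\label{eq:arrival}
\E\sum_{(0,t]}\Big(X'_x-\frac{m_n-1}{n}\Big)=O(1),\qquad t\to\iy .
\end{equation}
So a departing customer leaves behind $(m_n-1)/n$ customers on average. This is the value given by the arrival theorem of product-form theory \cite{RL}, here for arbitrary service laws.

\section{Proof of main results}\label{sec:proof}

The proof rests on four lemmas. Lemma \ref{lem:local} is the local equilibrium estimate, and it yields Theorem \ref{th1}. Lemma \ref{lem:limit} describes the limit of the network on any event that is not negligible. Lemma \ref{lem:upper} bounds from below the cost of reaching a given profile, and Lemma \ref{lem:lower} shows that this bound is attained.

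\subsection{Preliminaries}\label{sec:prelim}

For an integer $t$ and $r>0$, the {\it reference ring} has $t$ stations of type $i$, labeled by the integers in $(-t/2,t/2]$. It starts with $X_x(0)=\lfloor r(x+1)\rfloor-\lfloor rx\rfloor$ and with newly sampled requirements. Define
\[
\Phi_{i,t}(r)=t^{-1}\E D_0(t),\qquad \Phi_i(r)=\limsup_{t\to\iy}\Phi_{i,t}(r).
\]
By the renewal theorem $0\le\Phi_i\le\gamma_i$. We show in \S\ref{sec:tools} that $\Phi_i$ is nondecreasing. Put
\[
g_i(r)=\int_0^r\Phi_i(s)ds,\qquad g_i^*(a)=\sup_{r\ge0}(ar-g_i(r)).
\]
Then $ra\le g_i(r)+g_i^*(a)$, with equality if and only if $a\in\partial g_i(r)$. Here $\partial g_i(r)=[\Phi_i(r-),\Phi_i(r+)]$ for $r>0$, and $\partial g_i(0)=(-\iy,\Phi_i(0+)]$. Define
\[
G(\rho)=\sum_i\int_{\bS_i}g_i(\rho_{ac})\,du+\int\gamma_*\,d\rho_{\rm sing},\qquad
G^*(\ph)=\sum_i\int_{\bS_i}g_i^*(\ph)\,du .
\]
For a function $b\ge0$ we write $G(b)$ for $G(b\,du)$. For $0<\delta<\min_i\gamma_i$, define $F^\delta$ as in \eqref{eq:F} with $\Phi_i\vee\delta$ in place of $\Phi_i$.

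We list the facts from convex analysis that we need. They rely on the properties of $\Phi_i$ in Theorem \ref{th1}, and are not used in the proof of that theorem or of Lemma \ref{lem:local}.

\begin{itemize}
\item[(i)] For $\rho,\pi\in\cM$, let $\|\rho-\pi\|_{-1}$ be the $L^2$ norm of the mean-zero primitive of $\rho-\pi$. This $H^{-1}$ distance metrizes the weak topology of the compact set $\cM$.

\item[(ii)] $G$, $F$ and $F^\delta$ are convex, bounded and lower semicontinuous on $\cM$, and
\begin{equation}\label{eq:dual}
G(\rho)=\sup\{\br{\rho,a}-G^*(a):\ a\text{ Lipschitz},\ 0\le a\le\gamma_*\}.
\end{equation}
These are instances of the duality for integral functionals of measures \cite{Rock}. To check \eqref{eq:dual}, take the pointwise maximizer, cut it off at $\gamma_*-\eps$, and approximate it in $L^1(du+\rho)$ by Lipschitz functions below $\gamma_*-\eps$. This is possible because $\gamma_*$ is lower semicontinuous. The same argument represents $F$ and $F^\delta$ as suprema of continuous affine functionals. Since $\log\Phi_i$ is integrable at $0$, $F^\delta\to F$ uniformly as $\delta\to0$.

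\item[(iii)] Every $\pi\in\cM$ is a limit of bounded densities $\pi_k\in\cM$ with $G(\pi_k)\le G(\pi)$. Indeed, assign each atom at an endpoint of an arc to the adjacent arc with smaller $\gamma_i$, average over small subintervals of the arcs, and apply Jensen's inequality.

\item[(iv)] For $\rho\in\cM$ and continuous $\ph$, we have $\br{\rho,\ph}\le G(\rho)+G^*(\ph)$. If equality holds, we call $(\rho,\ph)$ an {\it equilibrium pair}. Equivalently, $\ph\in\partial g_i(\rho_{ac})$ a.e.\ on each $\bS_i$, and $\ph=\gamma_*$ holds $\rho_{\rm sing}$-a.e. In that case $\ph\le\gamma_*$ everywhere, and for all $\pi\in\cM$,
\begin{equation}\label{eq:subgrad}
F^\delta(\pi)\ge F^\delta(\rho)+\br{\pi-\rho,\log(\ph\vee\delta)}.
\end{equation}
If $\ph>0$, this also holds for $F$, with $\delta=0$.

\item[(v)] If $(\rho,\ph)$ and $(\pi,\chi)$ are equilibrium pairs, then $\rho\ge\pi$ as measures on the open set $\{\ph>\chi\}$. Hence $\br{\rho-\pi,\ph-\chi}\ge0$. If $\rho\ne\pi$, then equality of the total masses forces $\ph-\chi$ to vanish somewhere, so that $\|\ph-\chi\|_\iy\le\|\ph'-\chi'\|_2$.

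\item[(vi)] The monotone graph $a\mapsto\sum_i|\bS_i|\partial g_i^*(a)$ runs from $0$ to $\iy$ as $a$ runs over $(0,\min_i\gamma_i)$. So there is an equilibrium pair whose second component is a constant $\bar\ph>0$. By \eqref{eq:subgrad} and its case of equality, the set $\cZ=\{I=0\}$ consists of the $\rho\in\cM$ for which $(\rho,\bar\ph)$ is an equilibrium pair.

\item[(vii)] We use the following chain rule \cite[Lemme 3.3]{Brezis}. Let $\Psi$ be a proper, convex, lower semicontinuous function on a Hilbert space $H$. Let $y\in H^1(0,T;H)$ and $w\in L^2(0,T;H)$, with $w_t\in\partial\Psi(y_t)$ for a.e.\ $t$. Then $\Psi(y_t)$ is absolutely continuous on $[0,T]$, with derivative $(w_t,\partial_ty_t)_H$.
\end{itemize}

\subsection{Key lemmas and proofs of Theorems \ref{th1} and \ref{th2}}

Let $\tau=\lceil n^{2/3}\rceil$. Call a state {\it regular} if $\max_xR_x\le n^{1/2}$. A {\it test pair} $(a,b)$ consists of Lipschitz functions on $\T$ with $0\le a\le\gamma_*$, $G^*(a)<\iy$ and $b\ge0$.

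\begin{lemma}\label{lem:local}
For a test pair $(a,b)$, let
\[
W=\frac1{n\tau}\sum_{(0,\tau]}\big(X'_x-b(x/n)\big)-\br{\rho^n(0),a}+G^*(a)+G(b).
\]
Then $\E W\ge-o(1)$ as $n\to\iy$, uniformly over regular initial states.
\end{lemma}

Define the rescaled processes
\[
\hat\rho^n_t=\rho^n(n^2t),\qquad \hat v^n_t=n^{-3}\sum_xD_x(n^2t)\,\delta_{x/n}.
\]

\begin{definition}
Let $c\ge0$. A sequence of probability measures $\Q_n$ has {\rm cost at most $c$} if $\Q_n(A_n)\to0$ whenever $\limsup n^{-1}\log\PP(A_n)<-c$.

A {\rm path of cost at most $c$} on $[0,T]$ is a pair $(\rho,\ph)$ with the following properties. The map $\rho:[0,T]\to\cM$ is continuous and $\partial_t\rho\in L^2(0,T;H^{-1})$. The function $\ph$ belongs to $L^2(0,T;H^1)$ and takes values in $[0,\gmax]$. For a.e.\ $t$, $(\rho_t,\ph_t)$ is an equilibrium pair. Finally, for some function $J$, with $0/0=0$,
\begin{equation}\label{eq:path}
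\partial_t\rho=\tfrac12\ph''-J',\qquad \int_0^T\!\!\int_\T\frac{J^2}{2\ph}\,du\,dt\le c .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:limit}
Suppose that $\{\max_xR_x(0)>n^{3/2}\}$ is negligible, and let $\Q_n$ have cost at most $c$. Under $\Q_n$, the sequence $(\hat\rho^n,\hat v^n)$ is tight on $[0,T]$, with continuous limits. Every limit $(\rho,v)$ a.s.\ satisfies $v_t(du)=(\int_0^t\ph_s(u)ds)\,du$, where $(\rho,\ph)$ is a path of cost at most $c$.
\end{lemma}

\begin{lemma}\label{lem:upper}
There is a constant $C$ such that, if $T\ge C(1+c)$, every path of cost at most $c$ on $[0,T]$ satisfies $I(\rho_T)\le c+C((1+c)/T)^{1/2}$.
\end{lemma}

\begin{lemma}\label{lem:lower}
Let $O$ be an open neighborhood of $\pi\in\cM$, and let $\eta_0>0$. There is $t^*\ge0$ such that
\[
\liminf_n n^{-1}\log\PP(\hat\rho^n_{t^*}\in O)\ge-I(\pi)-\eta_0
\]
for every sequence of deterministic regular initial states whose profiles converge to a point of $\cZ$.
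\end{lemma}

These lemmas hold equally along subsequences of $n$. They are proved in \S\S\ref{sec:local}--\ref{sec:lower}. We first deduce the theorems.

\medskip\noindent{\bf Proof of Theorem \ref{th1}.}
Drop the index $i$. Apply Lemma \ref{lem:local}, with constant $a$ and $b$, to successive time windows of length $\tau$. By Lemma \ref{lem:bounds}, a window starts in an irregular state with probability at most $Cne^{-\theta\sqrt n}$, and the conditional mean of $W$ is always at least $-C$. Averaging over the windows and using \eqref{eq:arrival},
\[
\vartheta_n\frac{m_n-1}{n}\ge a\frac{m_n}{n}-g^*(a)+b\vartheta_n-g(b)-o(1).
\]
Let $\vartheta$ be a limit point of $\vartheta_n$, and optimize over $a$ and $b$. This gives $r\vartheta\ge g(r)+g^*(\vartheta)$, that is, $\vartheta\in[\Phi(r-),\Phi(r+)]$.

Now fix $n$. Let $\Av$ denote the expected long-run average per station and unit time, along a sequence of times that realizes $\vartheta_n$ and on which the averages below converge. We have $\Av[\mu_x]=\vartheta_n$ by \eqref{eq:DM}, and $\Av[R_x^2]\le C$ by Lemma \ref{lem:bounds}. Put $\bar R_x=\frac12(R_{x-1}+R_{x+1})$. Then \eqref{eq:b1} with $q(k)=k$, together with \eqref{eq:b2}, \eqref{eq:b3} and \eqref{eq:arrival}, gives
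\[
\Av[X_x\mu_x]=\vartheta_n\frac{m_n-1}{n}+\Av[\mu_x\bar R_x],\qquad
\Av[\mu_xR_x]=\vartheta_n\frac{1+\sigma^2}{2}.
\]
By the Cauchy--Schwarz inequality, $\Av[\mu_x\bar R_x]\le C\vartheta_n^{1/2}$. For the same reason, both $\Av[\mu_x\bar R_x]$ and $\Av[\mu_xR_x]$ are within $C(\gamma-\vartheta_n)^{1/2}$ of $\gamma\Av[R_x]$. Also $X_x\mu_x\ge\mu(1)X_x$, and $0\le X_x(\gamma-\mu_x)\le k_0(\gamma-\mu_x)$. Letting $n\to\iy$ at a continuity point $r$ of $\Phi$, we obtain
\[
\mu(1)r\le r\Phi(r)+C\Phi(r)^{1/2},\qquad
\Big|r(\gamma-\Phi(r))-\frac{1+\sigma^2}{2}\Phi(r)\Big|\le C(\gamma-\Phi(r))^{1/2},
\]
with $C$ independent of $r$. The first inequality gives the lower bound on $\Phi$. The second gives $\Phi(r)\to\gamma$, and then \eqref{eq:HT}. By monotonicity these conclusions extend to all $r$, and \eqref{eq:HT} implies $\Phi<\gamma$.
\qed

\medskip\noindent{\bf Proof of Theorem \ref{th2}.}
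Let $A$ be closed, and suppose that $n^{-1}\log\PP(\rho^n(t_n)\in A)\to-c>-\iy$ along a subsequence. The conditional laws $\Q_n=\PP(\,\cdot\,|\,\rho^n(t_n)\in A)$ have cost at most $c$. Fix $T$ and move the time origin to $t_n-n^2T$. By \eqref{eq:ass} and Lemma \ref{lem:bounds}(b), Lemma \ref{lem:limit} applies. It gives a path of cost at most $c$ with $\rho_T\in A$. By Lemma \ref{lem:upper} with $T\to\iy$, we get $\inf_AI\le c$. This is the upper bound.

For the lower bound, take $\pi\in O\cap\cM$ and $\eta_0>0$, and let $t^*$ be as in Lemma \ref{lem:lower}. Apply the upper bound and Lemma \ref{lem:bounds}(b) at the times $t_n-n^2t^*$. With probability tending to one, the state at that time is regular and its profile is within $\delta_n$ of $\cZ$, for some sequence $\delta_n\to0$. Since $\cZ$ is compact, the bound of Lemma \ref{lem:lower} holds uniformly over such states. The Markov property gives $\liminf n^{-1}\log\PP(\rho^n(t_n)\in O)\ge-I(\pi)-\eta_0$.
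\qed

\subsection{Tools}\label{sec:tools}

The next lemma compares two networks whose initial queue lengths are ordered only on average. It is proved in the appendix.

\begin{lemma}\label{lem:comp}
Fix $\delta,\eps>0$, and for $t>0$ let $L=\lceil(2\gmax t/\delta)^{1/2}\rceil$. Consider two rings, each with more than $2L+1$ stations, in which the stations $-L,\dots,L$ all have type $i$. Suppose their initial states are deterministic, $R^2_x(0)\le L$ for $|x|\le L$, and
\begin{equation}\label{eq:order}
\sum_{x\in U}\big(X^2_x(0)-X^1_x(0)\big)\ge\delta|U|-\eps L
\end{equation}
for every integer interval $U\subset[-L,L]$. Then, uniformly over such rings and states,
\[
t^{-1}\E D^1_0(t)\le t^{-1}\E D^2_0(t)+8\gmax\eps/\delta+o(1),\qquad t\to\iy .
\]
\end{lemma}

In a reference ring, the condition on the residuals holds with probability tending to one. Two reference rings with densities $r<r'$ satisfy \eqref{eq:order} with $\delta=r'-r$ and any $\eps>0$, once $t$ is large. Hence $\Phi_i(r)\le\Phi_i(r')$.

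\subsection{Proof of Lemma \ref{lem:local}}\label{sec:local}

Take any sequence of regular initial states. It suffices to prove the bound along a further subsequence of any given subsequence. Let $\tau_0=\lceil n^{1/2}/\mmin\rceil$. By Lemma \ref{lem:bounds}(b), all moments of $\sup_{[j,j+1]}R_x$ are bounded uniformly in $j\ge\tau_0$. Let $d_x(j)=D_x(j+1)-D_x(j)$. In this proof we write
\[
\Av[Y]=\frac1{n\tau}\sum_x\sum_{j=\tau_0}^{\tau-1}\E Y_x(j),\qquad
\Dep[Y]=\frac1{n\tau}\E\sum_{(\tau_0,\tau]}Y,
\]
with $a$ and $b$ evaluated at $x/n$. Note that $\Av[X]\le C$. A departure changes $\br{\rho^n,a}$ by $O(n^{-2})$, and $\tau_0\ll\tau\ll n$. Therefore
\begin{equation}\label{eq:W}
\E W\ge\Dep[X'_x]-\Av[bd]-\Av[aX]+G^*(a)+G(b)-o(1).
\end{equation}
We split the queue lengths at an integer level $N\ge k_0$.

\step1 The long queues satisfy
\begin{equation}\label{eq:long}
\Dep[(X'_x-N)^+]\ge\Av[a(X-N)^+]-CN^{-1/2}-o(1).
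\end{equation}

Apply \eqref{eq:b1} on $(\tau_0,\tau]$ with $q(k)=(k-N)^+$. The expectation of the left side is at least $-m_n\E\max_xR_x(\tau_0)\ge-Cn^{5/4}$, and $n^{5/4}=o(n\tau)$. When $q(X_x)>0$, the station works at its top speed, which is at least $a(x/n)$. On $[j,j+1]$ we have $q(X_x)\ge q(X_x(j))-d_x(j)1_{\{X_x(j)>N\}}$. So the integral in \eqref{eq:b1}, divided by $n\tau$, has mean at least $\Av[aq(X)]-C/N$.

It remains to bound the terms $R_y1_{\{X'_y\ge N\}}$. Put $e_y=d_{y-1}(j)+d_{y+1}(j)$. The arrivals at $y$ during $(j,j+1]$ contribute at most
\[
\Big(\sup_{[j,j+1]}R_y\Big)\,e_y\,1_{\{X_y(j)+e_y\ge N\}} .
\]
The first two factors have bounded fourth moments, and the indicator has average at most $C/N$. H\"older's inequality gives \eqref{eq:long}.

\step2 We construct a local limit.

Choose a station $x$ and an integer $j\in[\tau_0,\tau)$ uniformly at random. Record $u=x/n$ and the array $(X_{x+z}(j+k),d_{x+z}(j+k))_{(z,k)\in\Z^2}$, with zero entries at negative times. These laws are tight. Let $\nu$ be a subsequential limit, with coordinates $u$, $X_z(k)$ and $d_z(k)$. Under $\nu$, the variable $u$ is uniform on $\T$, and given $u$ the array is stationary in both indices. Moreover $X_0(0)$ is integrable, and $d_0(0)$ has all moments. By the ergodic theorem the limits
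\[
\bar X=\lim_{\ell\to\iy}\frac1{2\ell+1}\sum_{|z|\le\ell}X_z(0),\qquad
\bar d=\lim_{t\to\iy}\frac1t\sum_{k=0}^{t-1}d_0(k)=\lim_{t\to\iy}\frac1t\sum_{k=-t}^{-1}d_0(k)
\]
exist a.s.\ and in $L^1$. The number of customers in a block changes only through departures next to its ends. So $\bar X$ is invariant under time shifts, and consequently
\begin{equation}\label{eq:erg}
\E_\nu[\bar Xd_0(0)]=\E_\nu[\bar X\bar d].
\end{equation}

\step3 The short queues satisfy
\begin{equation}\label{eq:short}
\liminf_{N\to\iy}\liminf_{n\to\iy}\Dep[X'_x\wedge N]\ge\E_\nu[\bar X\bar d].
\end{equation}

Let $p$ be uniform on $\{-\ell,\dots,\ell\}$, and let $\Lambda$ be given by \eqref{eq:Lambda}. Consider $\cE_\Lambda(X\wedge N)$, which is at most $C_\ell N^2n$. Call a departure from $x$ {\it tame} if, just before it, all queues within distance $\ell+2$ of $x$ are shorter than $N$. At a tame departure the increment of $\cE_\Lambda(X\wedge N)$ is \eqref{eq:pair}, whose last term has conditional mean zero. At any other departure the increment is at most $C_\ell N$ in absolute value. Hence
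\[
\Dep[X'_x\wedge N]\ge\Dep[(p*X')(x)1_{\rm tame}]-C_\ell N\Dep[1_{\rm not\ tame}]-o(1).
\]
Let $V_x(j)=\sum_{|z|\le\ell+3}(X_{x+z}(j)+d_{x+z}(j))$. If $V_x(j)<N$, all departures from $x$ in $(j,j+1]$ are tame. At each of them,
\[
(p*X')(x)\ge(p*X(j))(x)-\frac{1+d_{x-\ell}(j)+d_{x+\ell}(j)}{2\ell+1}.
\]
Passing to the limit, and evaluating all arrays at $(0,0)$,
\[
\liminf_n\Dep[X'_x\wedge N]\ge\E_\nu[d\,(p*X)1_{\{V<N\}}]-C/\ell-C_\ell N\,\E_\nu[d\,1_{\{V\ge N\}}].
\]
By Lemma \ref{lem:bounds}(a), $\Av[dV]\le C_\ell$, so $\E_\nu[dV]<\iy$. Thus the last term vanishes as $N\to\iy$. Then let $\ell\to\iy$, and use Fatou's lemma and \eqref{eq:erg}.

\step4 Almost surely on $\{u\in\bS_i\}$, we have $\bar d\in\partial g_i(\bar X)$.

Fix $0<r<r'$ and $\eps>0$. Put $\delta=r'-r$, and for an integer $t$ take $L$ as in Lemma \ref{lem:comp}. Let $B_t$ be the event that $\sum_{z\in U}X_z(0)\le r|U|+\eps L-1$ for all nonempty integer intervals $U\subset[-L,L]$. Condition the $n$-th network on its state at the chosen time $j$, and compare it with the reference ring of density $r'$. Letting $n\to\iy$, we get
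\[
\E_\nu\Big[1_B\,\frac1t\sum_{k=0}^{t-1}d_0(k)\Big]\le\big(\Phi_{i,t}(r')+8\gmax\eps/\delta+o(1)\big)\nu(B),
\qquad B=\{u\in\bS_i\}\cap B_t\cap B',
\]
where $o(1)$ refers to $t\to\iy$. Here $B'$ is any event that depends on finitely many of the variables $X_z(k)$, $k\le0$, and $d_z(k)$, $k<0$. The inequality extends to all $B'$ in the $\sigma$-field generated by these variables. We take $B'=\{\bar X<r,\ \bar d>\Phi_i(r')\}$. By the spatial ergodic theorem, $\nu(B'\setminus B_t)\to0$. Letting $t\to\iy$ and then $\eps\to0$ shows that $\nu(\{u\in\bS_i\}\cap B')=0$. Taking all rational $r<r'$, we conclude that $\bar d\le\Phi_i(\bar X+)$.

The bound $\bar d\ge\Phi_i(\bar X-)$ on $\{\bar X>0\}$ is obtained by exchanging the roles of the two networks. The reference ring now has a density $r'<r$, we use $B'=\{\bar X>r,\ \bar d<\Phi_i(r')\}$, and $t$ runs along a sequence on which $\Phi_{i,t}(r')\to\Phi_i(r')$. The condition on the residuals now concerns the $n$-th network. By Lemma \ref{lem:bounds}(b) it fails with probability at most $CLe^{-\theta L}$, uniformly in $n$, which adds a vanishing error.

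\step5 We combine the estimates.

We have $\Av[bd]\to\E_\nu[b(u)\bar d]$ and $\lim_n\Av[a(X\wedge N)]\le\E_\nu[a(u)\bar X]$. So \eqref{eq:W}, \eqref{eq:long} and \eqref{eq:short} give
\[
\liminf_n\E W\ge\E_\nu[\bar X\bar d-a(u)\bar X-b(u)\bar d]+G^*(a)+G(b).
\]
By Step 4, on $\{u\in\bS_i\}$,
\[
\bar X\bar d=g_i(\bar X)+g_i^*(\bar d)\ge a\bar X-g_i^*(a)+b\bar d-g_i(b).
\]
Since $u$ is uniform on $\T$, it follows that $\liminf_n\E W\ge0$.
\qed

\subsection{Proof of Lemma \ref{lem:limit}}\label{sec:limit}

We say that a statement holds {\it with high probability} if its $\Q_n$-probability tends to one. This is the case for the complement of any negligible event.

\step1 We prove tightness and \eqref{eq:path}.

Fix $s<t$ and $\delta>0$. By Lemma \ref{lem:bounds}(a), outside a negligible event $D_x(n^2t)-D_x(n^2s)\le(\gmax+\delta)n^2(t-s)$ for all $x$. Since $\hat v^n$ is nondecreasing, it is tight, and its limits have the stated form with $0\le\ph\le\gmax$. For smooth $\psi(t,u)$, Taylor's formula gives, with high probability,
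\begin{equation}\label{eq:taylor}
\big[\br{\hat\rho^n,\psi}\big]_s^t-\int_s^t\br{\hat\rho^n_r,\partial_r\psi}dr-\frac12\int_s^t\br{d\hat v^n_r,\psi''}
=n^{-2}\sum_{(n^2s,n^2t]}\xi\,\psi'+O(n^{-1}).
\end{equation}
On the right, $\psi'$ is evaluated at the rescaled time and position of the departure.

Apply \eqref{eq:exp} with $\zeta=\pm h^{-1/2}\psi'/n$ and $z=(c+1)n$. With high probability, the right side of \eqref{eq:taylor} is $O(h^{1/2})$ uniformly in $t\in[s,s+h]$. Hence $\hat\rho^n$ is tight, with continuous limits.

Next apply \eqref{eq:exp} with $\zeta=\psi'/n$ and $z=(c+\delta)n$. Let $\ell(\psi)$ be the limit of the left side of \eqref{eq:taylor} on $[0,T]$. We obtain $\ell(\psi)\le c+\frac12\iint\ph(\psi')^2$ a.s., first for a countable dense set of $\psi$ and then for all $\psi$. The Riesz representation theorem in $L^2(\ph\,du\,dt)$ gives $J$ as in \eqref{eq:path}. In particular $J\in L^2$.

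\step2 For $s<t$, a test pair $(a,b)$ and $\eta>0$, outside a negligible event
\begin{equation}\label{eq:super}
n^{-3}\sum_{(n^2s,n^2t]}X'_x\ge\int_s^t\big(\br{\hat\rho^n_r,a}-G^*(a)-G(b)\big)dr+\br{\hat v^n_t-\hat v^n_s,b}-\eta .
\end{equation}

Cut the time interval into windows of length $\tau$. Their number $N_w$ is of order $n^{4/3}$. Let $W_k$ be the variable of Lemma \ref{lem:local} for the $k$-th window. By Lemma \ref{lem:bounds}(a), outside a negligible event each window, including the last incomplete one, has at most $Cn\tau$ departures. On that event $W_k=\tilde W_k:=W_k\vee(-C_0)$ for a suitable constant $C_0$. The sum of $X'_x$ over a unit interval $(j,j+1]$ is at most $\sum_xd_x(j)(X_x(j)+d_{x-1}(j)+d_{x+1}(j))$. So by Minkowski's inequality, the conditional second moment of $\tilde W_k$ is bounded.

If the $k$-th window starts in a regular state, Lemma \ref{lem:local} now shows that the conditional mean of $e^{-\lambda\tilde W_k}$ is at most $\exp(\lambda o(1)+C\lambda^2)$, for $0<\lambda\le1$. By Chernoff's bound, for any $\eta'>0$ the sum of $\tilde W_k$ over such windows is below $-\eta'N_w$ with probability at most $e^{-N_w/C}$. Since $N_w\gg n$, this event is negligible.

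It remains to show that, outside a negligible event, only $O(n)$ windows start in an irregular state. The initial services account for $O(n^{3/2}/\tau)$ of them. A later service with requirement $Z>n^{1/2}$ accounts for at most $CZn^{-1/2}$. Each station starts at most $Cn^2$ services. Let
\[
Y=\sum_x\sum_{j\le Cn^2}Z_x(j)1_{\{Z_x(j)>n^{1/2}\}} .
\]
Then $\E e^{\theta Y/2}\le(1+Ce^{-\theta\sqrt n/2})^{Cn^3}\le C$, so $\{Y>n^{3/2}\}$ is negligible. This proves the claim on irregular windows. Summing over all windows gives \eqref{eq:super}, because $\br{\rho^n,a}$ varies by $O(\tau/n)$ within a window.

\step3 Let $p_\eps$ be a smooth even probability density supported in $[-\eps,\eps]$, where $\eps<1/4$. Then a.s., for all $s<t$,
\begin{equation}\label{eq:fenchel}
\int_s^t\big(G(\rho_r)+G^*(\ph_r)\big)dr\le\int_s^t\br{\rho_r,p_\eps*\ph_r}dr+C\eps^{1/2}.
\end{equation}

Let $p(z)$ be proportional to $p_\eps(z/n)$, and sum \eqref{eq:pair} over $(n^2s,n^2t]$. Since $0\le\cE_\Lambda\le C\eps n^3$,
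\[
n^{-3}\sum X'_x\le n^{-3}\sum(p*X')(x)+n^{-3}\sum\xi\kappa+C\eps,\qquad \kappa=(\nabla\Lambda*X')(x).
\]
The first term on the right converges, jointly with $(\hat\rho^n,\hat v^n)$, to the integral on the right of \eqref{eq:fenchel}. By \eqref{eq:exp} with $\zeta=\eps^{-1/2}n^{-2}\kappa$, with high probability
\[
n^{-3}\sum\xi\kappa\le(c+1)\eps^{1/2}+\eps^{-1/2}n^{-5}\sum\kappa^2 .
\]
Now $|\kappa|$ is at most the number of customers within distance $\eps n+1$ of $x$. Take a smooth even function $\psi_\eps\ge1_{[-2\eps,2\eps]}$ with integral at most $5\eps$. Then $\kappa^2\le Cn^2(\psi_\eps*\rho^n)(x/n)$. Hence $n^{-5}\sum\kappa^2$ is bounded by a quantity that converges to $C\int_s^t\br{\rho_r,\psi_\eps*\ph_r}dr\le C\eps$.

For the lower bound on $n^{-3}\sum X'_x$, add up \eqref{eq:super} over a partition of $[s,t]$, with a different test pair on each piece. Take the supremum over rational partitions and a countable family of test pairs. By \eqref{eq:dual} and the identity $G^*(\ph)=\sup_b(\int b\ph\,du-G(b))$, this supremum is the left side of \eqref{eq:fenchel}. This proves \eqref{eq:fenchel} for rational $s,t$, and hence for all $s,t$.

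\step4 We prove the regularity and the equilibrium property.

Work on a realization for which \eqref{eq:fenchel} holds along a sequence $\eps\to0$. Let $\pi\in\cM$ have a bounded density, and let $y_t$ be the mean-zero primitive of $\rho_t-\pi$. By \eqref{eq:path},
\[
\frac d{dt}\int y_t\,(p_\eps*y_t)\,du=-\br{\rho_t-\pi,p_\eps*\ph_t}-2\int J_t\,(p_\eps*y_t)\,du .
\]
Integrate, use \eqref{eq:fenchel}, and let $\eps\to0$. Since $\br{\pi,\ph_r}\le G(\pi)+G^*(\ph_r)$, we get
\[
\big[\|\rho-\pi\|_{-1}^2\big]_s^t\le\int_s^t\big(G(\pi)-G(\rho_r)+2\|J_r\|_2\|\rho_r-\pi\|_{-1}\big)dr .
\]
By (iii), this holds for every $\pi\in\cM$. Take $\pi=\rho_s$ and $t=s+h$, and integrate over $s$. With $\omega(h)^2=\int_0^{T-h}\|\rho_{s+h}-\rho_s\|_{-1}^2ds$, the boundedness of $G$ gives
\[
\omega(h)^2\le Ch^2+Ch\sup_{r\le h}\omega(r).
\]
Hence $\omega(h)\le Ch$, which means that $\partial_t\rho\in L^2(0,T;H^{-1})$. Then \eqref{eq:path} gives $\ph\in L^2(0,T;H^1)$. In particular $\ph_t$ is continuous for a.e.\ $t$, and we may let $\eps\to0$ in \eqref{eq:fenchel}. By (iv), $(\rho_t,\ph_t)$ is an equilibrium pair for a.e.\ $t$.
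\qed

\subsection{Proof of Lemma \ref{lem:upper}}\label{sec:upper}

By \eqref{eq:subgrad} and the chain rule (vii) in $H^{-1}$,
\[
\frac d{dt}F^\delta(\rho_t)=\int_{\{\ph_t>\delta\}}\frac{J\ph'-\frac12(\ph')^2}{\ph}\,du .
\]
The numerator is at most $\frac12J^2$, and also at most $J^2-\frac14(\ph')^2$. Integrate both bounds and let $\delta\to0$. Since $F$ is bounded and $\ph'=0$ a.e.\ on $\{\ph=0\}$,
\[
F(\rho_T)\le F(\rho_t)+c\quad\text{for all }t\le T,\qquad \int_0^T\|\ph_t'\|_2^2\,dt\le C(1+c).
\]
Choose $t$ such that $(\rho_t,\ph_t)$ is an equilibrium pair and $\|\ph_t'\|_2^2\le C(1+c)/T$. Since $\rho_t$ has mass $\bar r$, we have $\max\ph_t\ge\min_i\Phi_i(\bar r/2)>0$. So for $T\ge C(1+c)$, the function $\ph_t$ is positive and the oscillation of $\log\ph_t$ is at most $C((1+c)/T)^{1/2}$. By \eqref{eq:subgrad} with $\pi\in\cZ$, $I(\rho_t)$ is at most $\bar r$ times this oscillation.
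\qed

\subsection{Proof of Lemma \ref{lem:lower}}\label{sec:lower}

We steer the network along a time-reversed relaxation. The bias given to a routing sign will depend on its index $j$, and not on the time at which it is used. This choice yields a comparison principle that needs no regularity of $\Phi_i$.

Since $F$ is convex and bounded, we may mix $\pi$ with a little of the uniform measure in $\cM$. So we assume that $\pi\ge\eps\,du$ for some $\eps>0$. Let
\[
a_0=\bar\ph\wedge\min_i\Phi_i(\eps/2)>0,
\]
and let $\rho_0\in\cZ$ be the limit of the initial profiles.

A {\it move} consists of two equilibrium pairs $(\varpi,\chi)$ and $(\tilde\varpi,\tilde\chi)$, a duration $h>0$, and a function $J$ of bounded variation, such that
\[
\varpi\ne\tilde\varpi,\qquad \chi,\tilde\chi\ge a_0,\qquad \tilde\varpi-\varpi=h(\tfrac12\chi''-J').
\]
Its {\it cost} is $h\int J^2/(2\chi)\,du$, and its {\it defect} is $h\|\tilde\chi-\chi\|_\iy/a_0$. A {\it plan} is a finite sequence of moves, each starting at the measure where the previous one ends. The duration, cost and defect of a plan are the sums over its moves.

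\step1 For every $\eta>0$ there is a plan that starts at $\rho_0$, ends within $\eta$ of $\pi$ in $H^{-1}$, has cost at most $I(\pi)+\eta$, and has defect at most $\eta$. Its duration $T$ does not depend on $\rho_0$.

Fix $T_1>0$ and an integer $N$, and let $h=T_1/N$ and $\pi_0=\pi$. Given $\pi_k$, let $\chi_{k+1}$ minimize
\[
\tfrac h4\|\chi'\|_2^2+G^*(\chi)-\br{\pi_k,\chi}
\]
over $H^1$. A minimizer exists, because $G^*\ge0$ and $G^*(\chi)=\iy$ unless $\chi\le\gmax$. The Euler--Lagrange condition says that
\[
\pi_{k+1}:=\pi_k+\tfrac h2\chi_{k+1}''
\]
is a subgradient of $G^*$ at $\chi_{k+1}$. Since $G^*$ is nondecreasing, $\pi_{k+1}$ is a nonnegative measure, so it lies in $\cM$. By \eqref{eq:dual}, $(\pi_{k+1},\chi_{k+1})$ is an equilibrium pair.

We claim that $\chi_k\ge a_0$ for all $k\ge1$. On the open set $U=\{\chi_{k+1}<a_0\}$ we have $\pi_{k+1}\le\frac\eps2du$, so $U\ne\T$. Also $\pi_{k+1}\le\pi_k$ on $U$. For $k=0$ this holds because $\pi\ge\eps\,du$, and for $k\ge1$ it follows from (v) and induction. Thus $\chi_{k+1}$ is concave on each component of $U$ and equals $a_0$ at its ends. So $U$ is empty.

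By \eqref{eq:subgrad},
\begin{equation}\label{eq:diss}
h\int\frac{(\chi_{k+1}')^2}{2\chi_{k+1}}du=\br{\pi_k-\pi_{k+1},\log\chi_{k+1}}\le F(\pi_k)-F(\pi_{k+1}).
\end{equation}
For $k\ge1$, (v) gives $\int\chi_{k+1}'(\chi_{k+1}'-\chi_k')du\le0$, and therefore
\begin{equation}\label{eq:mono}
\|\chi_{k+1}'-\chi_k'\|_2^2\le\|\chi_k'\|_2^2-\|\chi_{k+1}'\|_2^2 .
\end{equation}
From \eqref{eq:diss} and \eqref{eq:mono} we get $\|\chi_N'\|_2^2\le C/T_1$. From \eqref{eq:diss} we also get $\|\pi_1-\pi\|_{-1}^2\le Ch$. By lower semicontinuity, $h\|\chi_1'\|_2^2\le C(F(\pi)-F(\pi_1))\to0$ as $h\to0$.

For $k=N-1,\dots,1$, make a move from $(\pi_{k+1},\chi_{k+1})$ to $(\pi_k,\chi_k)$, with duration $h$ and $J=\chi_{k+1}'$. Omit it if $\pi_{k+1}=\pi_k$. By \eqref{eq:diss}, the total cost of these moves is at most $I(\pi)$. By (v) and \eqref{eq:mono}, their total defect is at most
\[
a_0^{-1}hN^{1/2}\|\chi_1'\|_2=a_0^{-1}\big(T_1h\|\chi_1'\|_2^2\big)^{1/2},
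\]
which tends to zero with $h$.

We precede these moves by a connection from $(\rho_0,\bar\ph)$ to $(\pi_N,\chi_N)$, made of moves of duration $h_0$. If $\cZ$ is a single point, we use one move, and omit it if $\rho_0=\pi_N$. Otherwise the convex set $\cZ$ is infinite, and we use two moves, passing through $(\varpi,\bar\ph)$ for some $\varpi\in\cZ\setminus\{\rho_0,\pi_N\}$. In both cases the duration does not depend on $\rho_0$. Each of these moves has $\chi=\bar\ph$, so we can take $|J|\le C/h_0$. Its cost is then at most $C/h_0$, and by (v) its defect is at most $Ch_0T_1^{-1/2}$. To finish, choose $h_0$ large, then $T_1$ large, and then $h$ small.

\step2 We change the measure and identify the limit.

Let $\chi_s$ and $J_s$ be the data of the move in progress at plan time $s\in[0,T]$, chosen left-continuous in $s$. Let $\rho^*_s$ interpolate linearly between the measures of the plan, and put $v^*_s=\int_0^s\chi_r\,dr$. Define $\alpha(u,w)=J_s(u)/\chi_s(u)$ if $w=v^*_s(u)$, and $\alpha(u,w)=0$ if $w>v^*_T(u)$. The function $\alpha$ is bounded and a.e.\ continuous. Let $A(u,w)=\int_0^w\alpha(u,z)dz$. It is Lipschitz in $w$, and continuous in $u$ outside a countable set. By construction,
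\begin{equation}\label{eq:plan}
\rho^*_s=\rho_0+\tfrac12(v^*_s)''-\big(A(\cdot,v^*_s)\big)'.
\end{equation}

Under $\Q_n$, let the primitives remain independent and the service laws unchanged, but let $\xi_x(j)$ have mean $n^{-1}\alpha(x/n,j/n^2)$. Then $\log(d\Q_n/d\PP)$ is a sum of independent terms. Under $\Q_n$, its variance is $O(n)$ and its mean is $n(c+o(1))$, where $c=\frac12\iint\alpha^2\,dw\,du$. A change of variables shows that $c$ is the cost of the plan. Hence $\Q_n$ has cost at most $c$, and
\begin{equation}\label{eq:change}
\Q_n(B_n)\to1\quad\text{implies}\quad\liminf_n n^{-1}\log\PP(B_n)\ge-c .
\end{equation}

Let $(\rho,v)$ be a limit given by Lemma \ref{lem:limit}. Identify $v_t$ with the continuous function $\int_0^t\ph_s\,ds$. We claim that
\begin{equation}\label{eq:actual}
\rho_t=\rho_0+\tfrac12v_t''-\big(A(\cdot,v_t)\big)'.
\end{equation}
Fix $t$, and write $D_x=D_x(n^2t)$ and $B_x=\sum_{j\le D_x}\xi_x(j)$. The centered signs, in the order in which they are used, are bounded martingale differences. With high probability at most $Cn^3$ of them are used. So by Azuma's inequality, with high probability,
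\[
\Big|\sum_{x\in U}\big(B_x-nA(x/n,D_x/n^2)\big)\Big|\le n^{7/4}\quad\text{for all intervals }U\subset\Z_n .
\]
The net flow from $x$ to $x+1$ is $e_x=\frac12(D_x+B_x)-\frac12(D_{x+1}-B_{x+1})$. Conservation of customers gives $|e_x-e_z|\le m_n$. Also $\sum_xe_x=\sum_xB_x=O(n^2)$. Hence $|e_x|\le Cn$. Summing the identity $D_{x+1}-D_x=B_x+B_{x+1}-2e_x$, we obtain
\[
n^{-2}|D_z-D_x|\le C|z-x|/n+Cn^{-1/4}.
\]
So the weak convergence of $\hat v^n_t$ improves to uniform convergence of the profile $D_x/n^2$. Now \eqref{eq:taylor}, with $\psi$ independent of time, gives \eqref{eq:actual} for this $t$. By continuity it holds a.s.\ for all $t$.

\step3 The limit follows the plan.

Let $\lambda(s)=1+\|\tilde\chi-\chi\|_\iy/a_0$ for the move in progress at plan time $s$. Then
\[
\chi/\lambda\le\chi\wedge\tilde\chi\le\chi\vee\tilde\chi\le\lambda\chi,\qquad \int_0^T(\lambda(s)-1)ds\le\eta .
\]
Define
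\[
s_+(t)=\min\{s:v^*_s\ge v_t\text{ on }\T\},\qquad s_-(t)=\max\{s:v^*_s\le v_t\text{ on }\T\},
\]
up to the time at which $s_+$ reaches $T$. Both functions are nondecreasing and Lipschitz. We claim that for a.e.\ $t$,
\begin{equation}\label{eq:slide}
\dot s_+\le\lambda(s_+),\qquad \dot s_-\ge1/\lambda(s_-).
\end{equation}

For a.e.\ $t$, the functions $s_\pm$ are differentiable, $v$ is differentiable in the uniform norm with derivative $\ph_t$, and $(\rho_t,\ph_t)$ is an equilibrium pair. Fix such a $t>0$, put $s=s_+(t)$, and suppose that $\dot s_+(t)>\lambda(s)$. Then $s>0$. The function $w=v_t-v^*_s$ is nonpositive, and its zero set $U$ is closed and nonempty.

Let $u\in U$. The function $r\mapsto v_r(u)-v^*_{s_+(r)}(u)$ has a maximum at $r=t$. Taking its left derivative,
\[
\ph_t(u)\ge\dot s_+(t)\chi(u)>\chi(u)\vee\tilde\chi(u).
\]
By (v), in a neighborhood of $u$ we have $\rho_t\ge\varpi$ and $\rho_t\ge\tilde\varpi$, and hence $\rho_t\ge\rho^*_s$. Subtracting \eqref{eq:plan} from \eqref{eq:actual} gives $\rho_t-\rho^*_s=q'$, where $q=\frac12w'-\beta w$ for a bounded measurable function $\beta$. So $q$ is nondecreasing near $u$.

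Consider $\tilde w=w\exp(-2\int_u^\cdot\beta)$. It is nonpositive and vanishes at $u$, and $\tilde w'$ has the sign of $q$. Therefore $q(u+)\le0$. Then $q\le0$ to the left of $u$, which forces $\tilde w=0$ and $q=0$ there. Then $q\ge0$ to the right of $u$, which forces $\tilde w=0$ there too. Thus $U$ is open, and so $U=\T$. But then $\rho_t\ge\varpi$ and $\rho_t\ge\tilde\varpi$ on all of $\T$. The total masses are equal, so $\varpi=\tilde\varpi$, contrary to the definition of a move.

The second inequality in \eqref{eq:slide} is proved in the same way, with the signs reversed. At a contact point one gets $\ph_t(u)\le\dot s_-(t)\chi(u)<\chi(u)\wedge\tilde\chi(u)$. This remains true if $s_-(t)=0$, since then $v_t(u)=0$ and $\ph_t(u)=0$.

\step4 We conclude the proof.

Integrating \eqref{eq:slide} gives $\int_0^{s_+(t)}\lambda^{-1}ds\le t\le\int_0^{s_-(t)}\lambda\,ds$. Hence
\[
t-\eta\le s_-(t)\le s_+(t)\le t+\eta .
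\]
Put $t^*=(T-2\eta)^+$ and $s^*=(T-3\eta)^+$. Then $v^*_{s^*}\le v_{t^*}\le v^*_T$. By \eqref{eq:plan} and \eqref{eq:actual}, for smooth $\psi$,
\begin{align*}
|\br{\rho_{t^*}-\rho^*_T,\psi}|&\le\tfrac32\eta\gmax\|\psi''\|_\iy+\|\psi'\|_\iy\int_{s^*}^T\|J_s\|_1ds\\
&\le\tfrac32\eta\gmax\|\psi''\|_\iy+(6\eta\gmax c)^{1/2}\|\psi'\|_\iy .
\end{align*}
Recall that $c\le I(\pi)+\eta$ and $\|\rho^*_T-\pi\|_{-1}\le\eta$. So we can choose $\eta\le\eta_0$, depending only on $\pi$, $O$ and $\eta_0$, such that every limit satisfies $\rho_{t^*}\in O$ a.s. Then $\Q_n(\hat\rho^n_{t^*}\in O)\to1$, and \eqref{eq:change} completes the proof.
\qed

\appendix
\section{Proof of Lemma \ref{lem:comp}}

We may assume $\eps<\delta/8$, since otherwise the claim follows from $\E D^1_0(t)\le\gmax t+o(t)$. Let $H=\lfloor\delta L^2\rfloor$.

\step1 We rearrange the customers of the first network.

To {\it fire} a station means to move one customer from it according to its next unused sign. Let $h_x$ be the number of firings at $x$, and put
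\[
B_x=\sum_{j\le h_x}\xi^1_x(j),\qquad \beta(x)=\sum_{-L\le z<x}B_z+\tfrac12B_x .
\]
After these firings, the content of a station with $|x|<L$ is
\[
Y_x=X^1_x(0)+\cL h(x)-\tfrac12(B_{x+1}-B_{x-1})=X^1_x(0)+\cL(h-2\beta)(x).
\]
First fire each of the stations $\pm L$ exactly $H$ times, regardless of its content. Then repeatedly fire the leftmost station with $|x|<L$ and $Y_x>X^2_x(0)$. Stop when there is no such station, or when some $h_x$ reaches $2H$. From now on $h$, $\beta$ and $Y$ denote the final values. There are $O(L^3)$ firings, and each reveals a new independent sign. By Azuma's inequality, $\max|\beta|\le L^{7/4}$ with probability $1-o(1)$.

Let $\Delta_x=X^2_x(0)-X^1_x(0)$. An interior station that has been fired has $Y_x\ge X^2_x(0)$, so $\cL(h-2\beta)\ge\Delta$ there. Put
\[
S(x)=\sum_{-L<z\le x}(\Delta_z-\delta),\qquad
r(x)=\max_{-L\le z\le x}S(z)-S(x),\qquad
P(x)=-2\sum_{-L\le z<x}r(z).
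\]
By \eqref{eq:order}, $0\le r\le\eps L$. So the oscillation of $P$ is at most $4\eps L^2$. Moreover $\Delta_x-\delta\ge r(x-1)-r(x)=\cL P(x)$.

It follows that the function $h-2\beta-P-\delta x^2$ is subharmonic at every interior point where $h>0$. Its maximum over $[-L,L]$ is therefore attained at an endpoint or at a zero of $h$. At such points $h_x\le\delta x^2$. Hence, with probability $1-o(1)$,
\begin{equation}\label{eq:h}
h_x\le\delta x^2+4\eps L^2+4L^{7/4},\qquad |x|\le L .
\end{equation}
For large $L$ the right side is less than $2H$. So on this event the procedure ends with
\begin{equation}\label{eq:Y}
Y_x\le X^2_x(0),\qquad |x|<L .
\end{equation}

\step2 We couple the two networks.

The rearrangement serves only to define $h$; the first network runs from its original state. Given the signs revealed in Step 1, the remaining signs and all requirements are independent with their original laws. On the event where \eqref{eq:h} and \eqref{eq:Y} hold, set
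\[
\xi^2_x(j)=\xi^1_x(h_x+j)\quad(|x|\le L),\qquad Z^2_x(j)=Z^1_x(h_x+j)\quad(|x|<L),
\]
except that the second network keeps its own initial residuals. All its other primitives are sampled independently, as are all its primitives off this event. No initial residual of the first network is reused. Indeed, if $h_x=0$ and $X^1_x(0)>0$, then $X^2_x(0)\ge Y_x>0$, so $Z^2_x(1)$ is the second network's own residual. Thus the second network has the correct law.

By Lemma \ref{lem:bounds}(a), $D^1_{\pm L}(t)\le H$ with probability $1-o(1)$. Work on the event where this bound, \eqref{eq:h} and \eqref{eq:Y} all hold. By time $t_0=L/\mmin$, the initial services of the second network in $[-L,L]$ have ended. We claim that
\begin{equation}\label{eq:dom}
D^1_x(s)\le h_x+D^2_x(s+t_0),\qquad s\le t,\ |x|\le L .
\end{equation}

Suppose this first fails at time $s$ and station $x$. Then $|x|<L$, and for some $j\ge1$ we have $D^1_x(s)=h_x+j$ and $D^2_x(s+t_0)\le j-1$. Let $[s',s)$ be the period of the $(h_x+j)$-th service at $x$ in the first network. For $s''$ in this period, \eqref{eq:dom} still holds. So $D^2_x(s''+t_0)=j-1$, and \eqref{eq:dom} is an equality at $x$. Using \eqref{eq:dom} at $x\pm1$, the coupling of the signs, and \eqref{eq:Y}, we get
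\[
X^1_x(s'')\le Y_x+X^2_x(s''+t_0)-X^2_x(0)\le X^2_x(s''+t_0).
\]
The speed function is nondecreasing. So throughout the shifted period, the second network works on its $j$-th service at $x$ at least as fast as the first works on its $(h_x+j)$-th. That $j$-th service is not an initial one, so the two requirements are equal. It therefore ends by time $s+t_0$, a contradiction.

By \eqref{eq:h} and \eqref{eq:dom}, with probability $1-o(1)$,
\[
D^1_0(t)\le D^2_0(t+t_0)+4\eps L^2+4L^{7/4}.
\]
By Lemma \ref{lem:bounds}(a), $D^1_0(t)/t$ is bounded in $L^2$, and $\E[D^2_0(t+t_0)-D^2_0(t)]=O(L)$. Since $L^2/t\to2\gmax/\delta$, taking expectations proves the lemma.
\qed

\end{document}
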